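# A Peano theorem for quadratic–exponential BSDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a scalar backward SDE with jumps has a solution as soon as its generator is continuous and of quadratic–exponential growth, and the data have one exponential moment, of the critical order. No monotonicity in the jump variable (the $A_\gamma$ condition), Lipschitz condition, convexity or Markov structure is assumed, and the jumps may have infinite activity. The same method gives existence for every continuous generator of linear growth. Since the comparison principle fails for these equations, we show instead that a minimal invariant family of random intervals collapses to a solution.

## 1. Introduction

### 1.1 Setting

We work on $[0,T]$, with a filtration satisfying the usual conditions and $\mathcal F_0$ trivial. Let $W$ be a $d$-dimensional Brownian motion. Let $\mu$ be an integer-valued random measure with marks in a standard Borel space $E$ and compensator $\nu_t(dx)\,dt=\pi_t(x)\lambda(dx)\,dt$, where $\lambda$ is $\sigma$-finite and $\pi\ge0$ is bounded and predictable. Write $\tilde\mu$ for the compensated measure. As in [EMN, MS], we assume that every local martingale is a constant plus stochastic integrals with respect to $W$ and $\tilde\mu$.

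We usually suppress $(t,\omega)$. Write $\nu(u)=\int u\,d\nu_t$, $\|u\|^2=\nu(u^2)$, $\chi(r)=e^r+e^{-r}-2$, and
$$j(u)=\nu(e^u-1-u),\qquad J(u)=j(u)+j(-u)=\nu(\chi(u)),\qquad \mathcal U=\{u:J(u)<\infty\}.$$
We say that $(y_n,z_n,u_n)\to(y,z,u)$ *dominatedly* if $(y_n,z_n)\to(y,z)$, $u_n\to u$ $\nu$-a.e., and $\sup_n|u_n|\in\mathcal U$.

The equation is
$$Y_t=\xi+\int_t^Tf(s,Y_{s-},Z_s,U_s)\,ds-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int_EU_s(x)\,\tilde\mu(ds,dx).\tag{1.1}$$
The generator is jointly measurable, for the predictable $\sigma$-field in $(t,\omega)$ and the Borel $\sigma$-field of $L^0(\lambda)$ in $u$. We consider two conditions, required for a.e. $(t,\omega)$.

**(C)** $f$ is continuous on $\mathbb R\times\mathbb R^d\times\mathcal U$ under dominated convergence. (Continuity for the $L^2(\nu)$ norm implies this.)

**(Q)** For some predictable $l,c\ge0$ with $\int_0^T(l+c)\,dt<\infty$ a.s.,
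$$-l-c|y|-\tfrac12|z|^2-j(-u)\le f(y,z,u)\le l+c|y|+\tfrac12|z|^2+j(u).$$

The version of (Q) with $\frac\delta2|z|^2+\frac1\delta j(\pm\delta u)$ reduces to this one on multiplying the equation by $\delta$. Put
$$C_t=\int_0^tc_s\,ds,\qquad\Lambda_t=\int_0^te^{C_s}l_s\,ds,\qquad\Theta=e^{C_T}|\xi|+\Lambda_T .$$

Call a càdlàg process $X$ *regular* if
$$dX=-h^X dt+Z^XdW+\int_E U^X(x)\,\tilde\mu(dt,dx),\tag{1.2}$$
with predictable coefficients satisfying $\int_0^T(|h^X|+|Z^X|^2+J(U^X))\,dt<\infty$ a.s. Except in Theorem 2, a *solution* is a regular $Y$ with $Y_T=\xi$ and $h^Y=f(Y_-,Z^Y,U^Y)$.

### 1.2 Previous results

El Karoui, Matoussi and Ngoupeyou [EMN] obtain a solution for continuous $f$ satisfying (Q), with $c$ bounded, under two further hypotheses: $\mathbb Ee^{p\Theta}<\infty$ for **every** $p$, and the $A_\gamma$ condition. The latter makes the comparison principle available, which otherwise fails even for Lipschitz generators [BBP]. Its weakest form, due to Geiss and Steinicke [GS], is
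$$f(y,z,u)\le f(y,z,u')+\nu(u'-u)\quad\text{whenever }u\le u'.\tag{M}$$

The best other results I know are the following.

- Matoussi and Salhi [MS] treat infinite activity, keeping both hypotheses.
- Fujii and Takahashi [FT1] prove existence for bounded data and locally Lipschitz $f$ under $A_\gamma$, and uniqueness without it.
- In [FT2] they remove $A_\gamma$ in the bounded, locally Lipschitz, *Markovian* case, but reintroduce it in the non-Markovian case. It is still assumed in the recent paper [JLS].
- Kazi-Tani, Possamaï and Zhou [KPZ] use a fixed point argument. It needs bounded $\xi$, local Lipschitz conditions, and either small $\xi$ or a twice differentiable generator.
- Gu, Lin and Xu [GLX] replace $A_\gamma$ by convexity or concavity in $u$ and a one-sided linear bound. They assume finite activity, a Lipschitz condition in $y$, and all exponential moments.

Without jumps, continuity, quadratic growth and the critical exponential moment are known to suffice (Briand and Hu [BH], Barrieu and El Karoui [BE]).

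### 1.3 New results

**Theorem 1.** *Assume* (C), (Q) *and $\mathbb Ee^{\Theta}<\infty$. Then* (1.1) *has a solution such that*
$$Y_t^\pm\le\ln\mathbb E\Big[\exp\Big(e^{C_T-C_t}\xi^\pm+\int_t^Te^{C_s-C_t}l_s\,ds\Big)\Big|\mathcal F_t\Big]\tag{1.3}$$
*and, for every $p\ge1$,*
$$\mathbb E\Big(\int_0^T(|Z_t|^2+\|U_t\|^2)\,dt\Big)^p\le(16p)^p\,\mathbb Ee^{p\Theta}.\tag{1.4}$$

Thus the $A_\gamma$ condition is removed and nothing replaces it. The integrability assumption is reduced to a single moment, whose order cannot be lowered (Proposition 7.1). For example, the theorem applies to $f=|y|^{1/2}+\frac12|z|^2\sin(\|u\|^{1/2})$. This generator violates (M) and is neither locally Lipschitz, convex nor concave in $u$.

**Theorem 2.** *Let $f$ be continuous on $\mathbb R\times\mathbb R^d\times L^2(\nu)$ with $|f|\le l+K(|y|+|z|+\|u\|)$. Let $\xi$ and $\int_0^Tl\,dt$ be square integrable. Then* (1.1) *has a solution with $\mathbb E[\sup_t Y_t^2+\int_0^T(|Z|^2+\|U\|^2)\,dt]<\infty$.*

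This is the existence theorem of Lepeltier and San Martín [LS] for equations with jumps. The jump versions I know, such as [DFS, GS], need a Lipschitz-type or comparison condition in $u$.

Uniqueness fails in both theorems: take $f=|y|^{1/2}$ and $\xi=0$. For bounded data and locally Lipschitz $f$, however, we obtain the existence and uniqueness theorem of [FT1] without $A_\gamma$ (see §7).

### 1.4 Method

Both theorems follow from Theorem 3 below, which has no moment assumption: an invariant *tube* $[L_t,H_t]$ containing $\xi$ at time $T$ contains a solution. To prove it, we take a minimal tube. Minimality allows us to steer a solution *forward* inside the tube, from any time until the tube closes. Splicing this solution in gives a strictly smaller tube, unless the width was already zero.

The tube inequalities are analogous to Müller's conditions for non-quasimonotone ODE systems [Mü]. The forward construction is in the spirit of the self-generating sets of [APS]. A Brownian counterpart of Theorem 3 is Bahlali's domination method [Ba]. Lemma 3.2 is a local form of the monotone stability of [BE, EMN], and the use of inf-convolution comes from [LS].

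## 2. Tubes

"A.e." refers to $dt\otimes\mathbb P$ or to $\nu_t(dx)\,dt\otimes\mathbb P$. For regular $X$, put $\hat X=X_-+U^X$. This is the position after a jump, as a function of the mark. A predictable set is null for the compensator if and only if $\mu$ a.s. does not charge it. Hence $X\le X'$ implies $\hat X\le\hat X'$ a.e., and a.e. inequalities between jump coefficients hold for the actual jumps. Regular processes do not jump at predictable times.

If $b\in\mathcal U$ and $\varepsilon>0$, then $\{|b|>\varepsilon\}$ has finite measure and $e^{|b|}$ is integrable on it. Also $\chi(r+r')\le\mathrm{const}(M)(\chi(r)+r'^2)$ for $|r'|\le M$. For $b\ge0$, the bound $|u|\le b+M$ implies $|u|\le b+(|u|\wedge M)$, so
$$|u|\le b+M\quad\Longrightarrow\quad J(u)\le\mathrm{const}(M)\big(J(b)+\nu(u^2\wedge1)\big).\tag{2.1}$$
For $u,v\in\mathcal U$ with $u-v\in L^1(\nu)$,
$$j(v)+\nu(v-u)=j(u)+\nu(e^v-e^u).\tag{2.2}$$
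For a predictable $\alpha\ge0$ with $\int_0^T\alpha\,dt<\infty$ a.s., put
$$\overline q(z,u)=\alpha+\tfrac12|z|^2+j(u),\qquad\underline q(z,u)=-\alpha-\tfrac12|z|^2-j(-u).$$
By (2.2), both functions satisfy (M).

**Definition.** A pair of regular processes $L\le H$ is a *tube* if, for a.e. $(t,\omega)$ and all $v\in\mathcal U$,
$$f(H_-,Z^H,v)\le h^H+\nu(U^H-v)\quad\text{if }\hat L\le H_-+v\le\hat H,\tag{T+}$$
$$f(L_-,Z^L,v)\ge h^L-\nu(v-U^L)\quad\text{if }\hat L\le L_-+v\le\hat H.\tag{T−}$$
The integrands are nonnegative, and a condition is void when its integral is infinite. If $L=H$, these conditions say exactly that $h^H=f(H_-,Z^H,U^H)$. Note that (T+) survives raising $L$, and (T−) survives lowering $H$.

**Theorem 3.** *Let $L^\circ\le H^\circ$ be regular. Let $f$ be defined and measurable on*
$$\mathcal D=\{(t,\omega,y,z,u):\ L^\circ_-\le y\le H^\circ_-,\ u\in\mathcal U,\ \hat L^\circ\le y+u\le\hat H^\circ\}.$$
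*Suppose that on $\mathcal D$ it is continuous under dominated convergence and satisfies $\underline q\le f\le\overline q$ for some $\alpha$. If $(L^\circ,H^\circ)$ is a tube and $L^\circ_T\le\xi\le H^\circ_T$, then* (1.1) *has a solution with $L^\circ\le Y\le H^\circ$.*

The proof occupies §§3–6. The hypotheses are invariant under
$$(f,\xi,L,H)\mapsto(-f(-y,-z,-u),-\xi,-H,-L),$$
so every statement about $H$ has a mirror statement about $L$.

Let $\mathcal Q$ be the class of regular $X$ with $\underline q(Z^X,U^X)\le h^X\le\overline q(Z^X,U^X)$. Enlarging $\alpha$, we assume that $\alpha\ge1$, that $L^\circ,H^\circ\in\mathcal Q$, and that $\underline q+1\le f\le\overline q-1$ on $\mathcal D$.

Put $A_t=\int_0^t\alpha\,ds$. By Itô's formula, the drifts of $e^{A+X}$ and $e^{A-X}$ are
$$e^{A+X_-}\big(\overline q(Z^X,U^X)-h^X\big)\quad\text{and}\quad e^{A-X_-}\big(h^X-\underline q(Z^X,U^X)\big).\tag{2.3}$$
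Both are nonnegative for $X\in\mathcal Q$. For regular $X$, define
$$T_k(X)=T\wedge\inf\Big\{t:A_t+|X_t|+\int_0^t(|h^X|+|Z^X|^2+J(U^X))\,ds\ge k\Big\}.$$
Almost surely $T_k(X)=T$ for large $k$. Moreover $\sup_{t\le T_k(X)}e^{|X_t|}$ is integrable, because the sum $\sum_{t\le T_k(X)}e^{|\Delta X_t|}1_{\{|\Delta X_t|>1\}}$ has a bounded compensator.

Next let $L^\circ\le L\le H\le H^\circ$ be regular. For $L_-\le y\le H_-$, $u\in\mathcal U$ with $y+u\le\hat H$, and $a\in L^1_+(\nu)$, put
$$v_a(y,u)=(u-a)\vee(\hat L-y).$$
Then $\hat L\le y+v_a\le\hat H$, and
$$|v_a|\le|U^{L^\circ}|\vee|U^{H^\circ}|+(H^\circ_--L^\circ_-),\qquad|v_a|\le|u|+|U^L|+a.$$
By (2.1) we obtain:

**(V)** $v_a\in\mathcal U$. If $y$ and $L_-$ converge, $u$ and $U^L$ converge dominatedly, and $a$ converges a.e. with integrable supremum, then $v_a$ converges dominatedly.

We use two standard facts freely. By the Tanaka–Meyer formula, $X^+-\int1_{\{X_->0\}}dX$ is nondecreasing for every semimartingale $X$. A class (D) process that is the sum of a local martingale and a nondecreasing process is a submartingale.

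## 3. Stability and minimal tubes

**Lemma 3.1.** *Let $\underline X\le\overline X$ be regular, and $T_k=T_k(\underline X)\wedge T_k(\overline X)$. There are constants $M_k$ such that every $X$ which is of class $\mathcal Q$ on a stochastic interval $[\sigma,\tau]$, and lies between $\underline X$ and $\overline X$ there, satisfies*
$$\mathbb E\int_{]\sigma,\tau\wedge T_k]}(|h^X|+|Z^X|^2+J(U^X))\,dt\le M_k .$$

*Proof.* Let $P=e^{A+X}$, $\varphi(p)=p-\ln(1+p)$ and $\vartheta=P_-/(1+P_-)$. Up to $T_k$ we have $\vartheta\ge(1+e^k)^{-1}$. Since $P$ has nonnegative drift, the drift of $\varphi(P)$ is at least
$$\tfrac12\vartheta^2|Z^X|^2+\nu\big(\varphi(\vartheta(e^{U^X}-1))\big)\ \ge\ \mathrm{const}(k)\Big(|Z^X|^2+\nu\big(((U^X)^+)^2\wedge1\big)\Big),$$
with a positive constant. Also $0\le\varphi(P)\le e^k\sup_{t\le T_k}e^{\overline X_t}$, which is integrable. Localising and taking expectations bounds the integral of the right-hand side. The same argument for $-X$ controls $(U^X)^-$.

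Finally $|U^X|\le|U^{\underline X}|\vee|U^{\overline X}|+2k$, so (2.1) controls $J(U^X)$. The definition of $\mathcal Q$ then controls $h^X$. ∎

**Lemma 3.2.** *Let $X^n\in\mathcal Q$, with coefficients $(h^n,Z^n,U^n)$, be a monotone sequence lying between two regular processes $\underline X$ and $\overline X$. Then $X^n$ converges a.s. uniformly to some $X\in\mathcal Q$. Along a subsequence, for a.e. $(t,\omega)$, we have $(X^n_-,Z^n,U^n)\to(X_-,Z^X,U^X)$ dominatedly and $\liminf h^n\le h^X\le\limsup h^n$.*

*Proof.* By symmetry, let $X^n\uparrow X$. Take $T_k$ as in Lemma 3.1.

*Uniform convergence.* Stop all processes at $T_k$. Then $-e^{A-X^n}$ is an increasing sequence of càdlàg supermartingales, dominated by an integrable variable. Its limit is càdlàg [DM, VI.18]. So $X$ is càdlàg, and $e^{A\pm X}$ are submartingales.

Let $\sigma>0$ be a predictable time. Then $X_\sigma=\lim X^n_{\sigma-}$ is $\mathcal F_{\sigma-}$-measurable. Predictable stopping for the two submartingales gives $\pm X_{\sigma-}\le\pm X_\sigma$. Hence $X^n_{\sigma-}\to X_{\sigma-}$, and by predictable section $X^n_-\to X_-$ outside an evanescent set. Dini's lemma for càdlàg functions now gives uniform convergence.

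*Convergence of coefficients.* Fix $k$, $N$ and $\varepsilon\in(0,1]$. Let $\tau=T_k\wedge\inf\{t:X_t-X^N_t>\varepsilon\}$. For $n,m\ge N$, apply Itô's formula to $\psi(X^n-X^m)$, where $\psi(x)=\sqrt{1+x^2}-1$. This function is convex, $\psi''$ is bounded away from zero on $[-2,2]$, and $\psi(x),|\psi'(x)|\le|x|$. Hence
$$\mathbb E\int_0^\tau\big(|Z^n-Z^m|^2+\nu((U^n-U^m)^2\wedge1)\big)dt\le\mathrm{const}\Big(\mathbb E\sup_{t\le T_k}(X_t-X^N_t)+2\varepsilon M_k\Big).$$
Let $N\to\infty$, then $\varepsilon\to0$, then $k\to\infty$. The same integral over $[0,T]$ therefore tends to $0$ in probability as $n,m\to\infty$.

Along a subsequence we thus have, a.s.,
$$\sum_n|Z^{n+1}-Z^n|\in L^2(dt),\qquad S:=\sum_n\big(|U^{n+1}-U^n|\wedge1\big)\in L^2(\nu\,dt).$$
So $Z^n\to Z$ and $U^n\to U$ a.e., and $\bar Z=\sup_n|Z^n|\in L^2(dt)$. The function $\bar U=\sup_n|U^n|$ satisfies
$$\bar U\wedge1\le|U^1|+S,\qquad\bar U\le|U^{\underline X}|\vee|U^{\overline X}|+\sup_t(\overline X_t-\underline X_t).$$
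By (2.1), $\int_0^TJ(\bar U)\,dt<\infty$ a.s.

The stochastic integrals now converge uniformly in probability. Along a further subsequence, $\int_0^\cdot h^n\,dt$ therefore converges a.s. uniformly. Since $|h^n|\le\alpha+\frac12\bar Z^2+J(\bar U)\in L^1(dt)$, the limit is absolutely continuous. By Fatou's lemma on each time interval, its density lies between $\liminf h^n$ and $\limsup h^n$. Finally $\overline q$ and $\underline q$ are continuous under dominated convergence, so $X\in\mathcal Q$. ∎

Let $\mathcal T$ be the set of tubes $(L,H)$ with $L,H\in\mathcal Q$, $L^\circ\le L\le H\le H^\circ$ and $L_T\le\xi\le H_T$, ordered by inclusion.

**Lemma 3.3.** *$\mathcal T$ has a minimal element.*

*Proof.* Let $(L^n,H^n)$ decrease in $\mathcal T$, with limit $(L,H)$. Take a subsequence for which Lemma 3.2 applies to both sequences, and fix $(t,\omega)$ outside the exceptional sets. Let $v$ be as in (T+), with $a=U^H-v\in L^1$. Put
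$$v^n=(U^{H^n}-a)\vee(\hat L^n-H^n_-).$$
By (T+) for the $n$-th tube, $f(H^n_-,Z^{H^n},v^n)\le h^{H^n}+\nu(a)$. By (V), $v^n\to v$ dominatedly. Taking lower limits gives (T+) for $(L,H)$. By symmetry, $(L,H)\in\mathcal T$.

The bounded functional $m(L,H)=\mathbb E\int_0^T\arctan(H-L)\,dt$ is strictly increasing on $\mathcal T$. Choose a decreasing sequence whose $(n+1)$-st term minimises $m$, up to $1/n$, among the elements contained in its $n$-th term. Its limit is minimal. ∎

We also need the Lipschitz theory. The comparison statement below is due to [GS] in the Lévy setting. We include a short version of their argument.

**Lemma 3.4.** *Let $g$ be a generator that is $K$-Lipschitz on $\mathbb R\times\mathbb R^d\times L^2(\nu)$, with $\int_0^T|g(t,0,0,0)|\,dt\in L^2$. For each terminal value in $L^2$, the BSDE has a unique square-integrable solution.*

*Suppose also that $g$ satisfies* (M). *Let $X,X'$ be square-integrable processes of the form* (1.2), *with $h^X\le g(X_-,Z^X,U^X)$, $h^{X'}\ge g(X'_-,Z^{X'},U^{X'})$ and $X_T\le X'_T$. Then $X\le X'$.*

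*Proof.* The first statement is the usual contraction argument [BBP, Be].

For the second, let $D=X-X'$ and $V=U^D\vee(-D_-)$. On $\{D_->0\}$, condition (M) gives
$$h^D\le K(D_-+|Z^D|+\|V\|)+\nu(V-U^D).$$
On this set the drift of $(D^+)^2$ equals
$$-2D_-h^D+|Z^D|^2+\|V\|^2+2D_-\nu(V-U^D)\ \ge\ -(2K+2K^2)D_-^2 .$$
Elsewhere the drift is nonnegative. Gronwall's lemma gives $D^+=0$. ∎

## 4. Lowering the upper boundary

**Lemma 4.1.** *Let $(L,H)$ be a tube on $[0,\rho]$, with $L,H\in\mathcal Q$ lying between $L^\circ$ and $H^\circ$, where $\rho\le T_k(H)$ for some $k$. Let $\eta$ be $\mathcal F_\rho$-measurable, with $L_\rho\le\eta\le H_\rho$, and bounded below on $\{\eta<H_\rho\}$. Then there are processes $H',H^n\in\mathcal Q$ on $[0,\rho]$ with the following properties.*

**(a)** *$L\le H'\le H$, $H'_\rho=\eta$, and $(L,H')$ is a tube on $[0,\rho]$.*

**(b)** *$H^n<H$ on $[0,\rho]$, and $H^n\uparrow H'$ a.s. uniformly.*

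**(c)** *Write $(h^n,Z^n,U^n)$ for the coefficients of $H^n$. There is a predictable $v^n$ such that, a.e. on $\{t\le\rho,\ H^n_->L_-\}$, we have $v^n\in\mathcal U$, $v^n-U^n\in L^1(\nu)$, and*
$$\hat L\le H^n_-+v^n\le\hat H^n\vee\hat L,\qquad f(H^n_-,Z^n,v^n)+\nu(v^n-U^n)>h^n.$$

*Proof.* **Step 1: a monotone envelope of $f$.** For $y\le H_-$ and $u\in\mathcal U$ with $y+u\le\hat H$, define
$$F(y,z,u)=\begin{cases}\overline q(z,u),&y<L_-,\\[2pt] \overline q(z,u)\wedge\sup_{a\in L^1_+(\nu)}\Phi_a(y,z,u),&y\ge L_-,\end{cases}$$
where
$$\Phi_a(y,z,u)=f(y,z,v_a(y,u))+\nu(v_a(y,u)-u).$$
The last integral exists in $(-\infty,\infty]$, since $v_a-u\ge-a$. We record four properties.

(i) *$F$ is measurable, and lower semicontinuous under dominated convergence.* Fix a countable dense set $\mathcal A\subset L^1_+(\lambda)$. It is dense in every $L^1_+(\nu_t)$. By (V) and $|v_a-v_{a'}|\le|a-a'|$, the supremum may be taken over $\mathcal A$. Each $\Phi_a$ is lower semicontinuous by (V) and Fatou's lemma. The set $\{y\ge L_-\}$ is closed and $F\le\overline q$ on it, so $F$ is lower semicontinuous.

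(ii) *$F$ satisfies* (M). If $u\le u'$ and $u'-u\in L^1$, then $\Phi_a(y,z,u)=\Phi_{a+u'-u}(y,z,u')+\nu(u'-u)$. Also $\overline q$ satisfies (M).

(iii) *$\underline q+1\le F\le\overline q$.* Take $a=0$. Then $v_0\ge u$, and we use $f\ge\underline q+1$ and (M) for $\underline q$.

(iv) *If $X$ is regular, $L\le X\le H$ and $h^X\ge F(X_-,Z^X,U^X)$, then $(L,X)$ satisfies* (T+). *Conversely, $h^H\ge F(H_-,Z^H,U^H)$.* For the first claim, a function $v$ as in (T+) with $a=U^X-v\in L^1$ equals $v_a$. Moreover $\Phi_a\le\overline q(Z^X,v)-\nu(a)\le\overline q(Z^X,U^X)$, so $\Phi_a\le F\le h^X$. The second claim is (T+) applied to each $v_a(H_-,U^H)$.

**Step 2: change of variable.** Let $R=e^{A-H}$, and let $r\ge0$ be its drift. Since $\rho\le T_k(H)$, the variable $\int_0^\rho r\,dt$ is bounded. We look for processes of the form $A-\ln(R+D)$ with $D\ge0$.

Let $\theta=(w,\zeta,\psi)\in\mathbb R\times\mathbb R^d\times L^2(\nu)$ stand for $(D_-,Z^D,U^D)$. On the closed set $\{w\ge0,\ w+\psi\ge0\}$, define $p$ and $(y,z,u)$ by
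$$p=R_-+w,\qquad y=A-\ln p,\qquad pz=R_-Z^H-\zeta,\qquad pe^{-u}=R_-e^{-U^H}+w+\psi.$$
Then $y\le H_-$ and $y+u\le\hat H$.

Suppose $w\le\bar w$ and $|\psi|\le\bar\psi\in L^2$, and put $b=\ln(e^{|U^H|}+\bar\psi/R_-)$. Then $|e^{-u}-1|\le e^b-1$ and $u\le U^H+\ln(p/R_-)$. It follows that
$$|u|\le b+\ln(1+\bar w/R_-),\qquad|u|\wedge1\le4b,\qquad\chi(b)\le2\chi(U^H)+2\bar\psi^2/R_-^2.\tag{4.1}$$
By (2.1), $u\in\mathcal U$. Moreover, every norm-convergent sequence of $\theta$'s has a subsequence along which $(y,z,u)$ converges dominatedly.

Put
$$g(\theta)=p\,\big(F(y,z,u)-\underline q(z,u)\big)$$
on this closed set, and $g=+\infty$ elsewhere. By (i), (iii), (iv) and (2.3), $g$ is norm lower semicontinuous, $g>0$, and $g(0)\le r$. Furthermore,
$$g(w,\zeta,\psi')\le g(w,\zeta,\psi)+\nu(\psi'-\psi)\quad\text{if }\psi\le\psi'.\tag{4.2}$$
To check this, suppose the right side is finite. The corresponding functions satisfy $u'\le u$ and $p(e^{-u'}-e^{-u})=\psi'-\psi$. Thus $u-u'$ is integrable on $\{|u|\vee|u'|\le1\}$. It is also integrable on the complement, which has finite measure. By (ii) and (2.2), the increment of $g$ is at most
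$$p\big(\nu(u-u')+j(-u')-j(-u)\big)=\nu(\psi'-\psi).$$

**Step 3: approximation.** With $|\theta|=|w|+|\zeta|+\|\psi\|$, let
$$g_n(\theta)=\frac n{n+1}\inf_{\theta'}\big(g(\theta')+n|\theta-\theta'|\big).$$
Then $g_n$ is $n$-Lipschitz, $0\le g_n<g$, and $g_n\uparrow g$. Translating $\theta'$ shows that $g_n$ satisfies (4.2). Since $L^0(\lambda)$ is Polish, the measurable projection theorem shows that $g_n$, evaluated on predictable arguments, has a predictable version.

Let $D^n$ solve the BSDE with generator $1_{\{t\le\rho\}}(r-g_n)$ and terminal value
$$D^n_\rho=e^{A_\rho}(e^{-\eta}-e^{-H_\rho})+1/n.$$
This value is bounded, and the generator satisfies (M) by (4.2). The process $n^{-1}e^{n(t\wedge\rho-T)}$ is a subsolution, because $g_n(w,0,0)\le r+n|w|$. Lemma 3.4 and $g_n\ge0$ give
$$0<D^{n+1}_t\le D^n_t\le\mathbb E\Big[D^1_\rho+\int_0^\rho r\,ds\,\Big|\,\mathcal F_t\Big]\le\mathrm{const}.$$

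Put $H^n=A-\ln(R+D^n)<H$. By (4.1) and (2.1), $H^n$ is regular. Write $\theta^n=(D^n_-,Z^{D^n},U^{D^n})$. The drift of $R+D^n$ is $g_n(\theta^n)$, so by (2.3)
$$\underline q(Z^n,U^n)\le h^n=\underline q(Z^n,U^n)+\frac{g_n(\theta^n)}{R_-+D^n_-}<F(H^n_-,Z^n,U^n)\le\overline q(Z^n,U^n).\tag{4.3}$$
Thus $H^n\in\mathcal Q$.

Where $H^n_->L_-$, take the first $a\in\mathcal A$ with $\Phi_a(H^n_-,Z^n,U^n)>h^n$, and set $v^n=v_a(H^n_-,U^n)$. We have
$$-a\le v^n-U^n\le\big(U^L-U^n-(H^n_--L_-)\big)^+,$$
and the right side is integrable because $U^L-U^n\in L^2$. This proves (c).

**Step 4: the limit.** We have $H^1\le H^n\le H$. Lemma 3.2, applied to the processes stopped at $\rho$, gives $H'\in\mathcal Q$ satisfying (b), with $H'_\rho=\eta$.

Along the subsequence of that lemma, $\theta^n$ converges in norm to the point $\theta'$ corresponding to $(H'_-,Z^{H'},U^{H'})$. Indeed, put $\bar U=|U^H|\vee\sup_n|U^n|\in\mathcal U$. The functions $U^{D^n}$ converge a.e., are uniformly bounded, and are $O(\bar U)$ on $\{\bar U\le1\}$. Hence they converge in $L^2(\nu)$.

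For every $m$ we have $\liminf_ng_n(\theta^n)\ge g_m(\theta')$, so $\liminf_ng_n(\theta^n)\ge g(\theta')$. By (4.3),
$$h^{H'}\ge\liminf h^n\ge F(H'_-,Z^{H'},U^{H'}).$$

On $\{H'_-<L_-\}$ we have $F=\overline q$, so by (2.3) the drift of $e^{A+L}-e^{A+H'}$ is nonnegative there. The positive part of this process is dominated by the integrable variable $\sup_{t\le\rho}e^{A_t+H_t}$. By Tanaka–Meyer, it is a submartingale. It vanishes at $\rho$, so $L\le H'$. Now (iv) gives (T+), and (T−) is inherited from $(L,H)$. This proves (a). ∎

## 5. Steering inside a minimal tube

Fix a minimal $(L,H)\in\mathcal T$, and put $T_k=T_k(L)\wedge T_k(H)$.

First, **$L_T=H_T=\xi$.** To see this, apply Lemma 4.1 with $\rho=T_k$, taking $\eta=\xi$ on $\{T_k=T,\ |\xi|\le k\}$ and $\eta=H_\rho$ elsewhere. Continue $H'$ by $H$ after $\rho$. This gives an element of $\mathcal T$ contained in $(L,H)$, and hence equal to it. Letting $k\to\infty$ gives $H_T=\xi$. By symmetry, $L_T=\xi$.

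**Lemma 5.1.** *For each $s\in(0,T)$ there are a stopping time $\tau\ge s$ and a process $Y\in\mathcal Q$ on $[s,\tau]$ such that*
$$Y_s=\tfrac12(L_s+H_s),\qquad L\le Y\le H,\qquad h^Y=f(Y_-,Z^Y,U^Y),\qquad L_\tau=Y_\tau=H_\tau.$$

*Proof.* **Step 1: barriers.** Apply Lemma 4.1 with $\rho=T_k$ and $\eta=H_\rho$. As above, minimality forces $H'=H$. Let $G^k$ be one of the approximations $H^n$, with $n$ so large that
$$\mathbb P\Big(\sup_{t\le T_k}(H_t-G^k_t)>2^{-k}\Big)\le2^{-k}.$$
Choose mirror barriers approximating $L$ from above. Let $\delta_k$ be the larger of the two uniform errors on $[0,T_k]$. By Borel–Cantelli, $\delta_k\to0$ a.s.

We construct $Y$ on successive intervals $[\sigma_i,\sigma_{i+1}]$, starting from $\sigma_0=s$. At each $\sigma=\sigma_i$ we maintain the property
$$L_\sigma=Y_\sigma=H_\sigma\quad\text{or}\quad L_\sigma<Y_\sigma<H_\sigma.\tag{5.1}$$
In the first case, put $\sigma_{i+1}=\sigma_i$. In the second case $\sigma<T$, and we put $\kappa=(H_\sigma-L_\sigma)/10$. We describe the next stage on the event $\{Y_\sigma\ge L_\sigma+5\kappa\}$. On its complement, use the mirror construction.

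Take the least $k\ge i+1$ with
$$T_k>\sigma,\qquad G^k_\sigma\ge Y_\sigma,\qquad H_\sigma-G^k_\sigma<\kappa.$$
It exists and is $\mathcal F_\sigma$-measurable, so by partitioning we may treat it as fixed. Write $G=G^k$, and let $v$ be the function given by Lemma 4.1(c). Put
$$\rho_1=T_k\wedge\inf\{t>\sigma:\ |H_t-H_\sigma|+|L_t-L_\sigma|\ge\kappa\ \text{ or }\ H_t-G_t\ge\kappa\}.$$
Then $\rho_1>\sigma$, and on $]\sigma,\rho_1]$ we have
$$H_--L_-\le11\kappa,\qquad G_--L_-\ge8\kappa.$$
In Steps 2–4, all sets and time integrals are restricted to this interval, and integrability is meant pathwise.

**Step 2: integrability.** Let $b=|U^L|\vee|U^H|\vee|U^G|$ and $B^0=\{b>\kappa\}$. Since $|v|\le b+11\kappa$, both $e^{|v|}$ and $e^{|U^G|}$ are $\nu\,dt$-integrable on $B^0$.

Off $B^0$ we have $\hat L<\hat G$, so (c) gives $-12\kappa\le v\le U^G\le\kappa$. From (c), $f\le\overline q$ and (2.2),
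$$h^G<\overline q(Z^G,U^G)+\nu(e^v-e^{U^G}).$$
Consequently
$$e^{-12\kappa}\,\nu\big((U^G-v)1_{(B^0)^c}\big)\le\overline q(Z^G,U^G)-h^G+\nu(e^v1_{B^0}).$$
Thus $\int\nu(|U^G-v|)\,dt<\infty$. By (2.1), also $\int J(v)\,dt<\infty$. In particular, the predictable set of *large marks*
$$B=\{b\vee|v|>\kappa\}$$
has finite $\nu\,dt$-measure, so $\mu$ has finitely many atoms in it.

**Step 3: the jump coefficient.** For $0<\varepsilon\le1/13$, let $\Pi^\varepsilon$ be the projection onto the interval
$$\big[\hat L+\varepsilon(\hat H-\hat L),\ \hat H-\varepsilon(\hat H-\hat L)\big].$$
For $y\in[L_-+3\kappa,G_-]$, define
$$u^\varepsilon(y)=v\,1_{B^c}+\big(\Pi^\varepsilon(y+v)-y\big)1_B,$$
$$\beta^\varepsilon(y)=f(y,Z^G,u^\varepsilon(y))+\nu(u^\varepsilon(y)-U^G)-h^G .$$
We have $\hat L\le y+u^\varepsilon(y)\le\hat H$ and $|u^\varepsilon(y)|\le|v|1_{B^c}+(b+11\kappa)1_B$. By Step 2, $J$ of this majorant is integrable in time. Hence $\beta^\varepsilon$ is continuous in $y$, and is bounded by a time-integrable process independent of $y$ and $\varepsilon$.

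As $\varepsilon\to0$, $u^\varepsilon(G_-)\to v$ dominatedly, and the difference tends to $0$ in $L^1(\nu)$. Since the inequality in (c) is strict, $\beta^\varepsilon(G_-)>0$ for small $\varepsilon$. For each $(t,\omega)$, take the largest such $\varepsilon$ in $\{1/13,1/14,\dots\}$. This choice is predictable, and we drop the superscript. Extend $u$ and $\beta$ to all $y\in\mathbb R$ by projecting $y$ onto $[L_-+3\kappa,G_-]$.

**Step 4: a pathwise equation.** By Step 2, the process
$$I_t=\int_\sigma^t\!\!\int_E(U^G-v)1_{B^c}\,d\mu$$
is finite and nondecreasing. Consider the equation
$$D_t=G_\sigma-Y_\sigma+I_t+\int_\sigma^t\beta_r(G_{r-}-D_{r-})\,dr.$$
It has an adapted solution. Indeed, replace $x\mapsto\beta_r(G_{r-}-x)$ by its $n$-Lipschitz inf-convolution. Picard iteration gives adapted solutions, which increase with $n$ and are pathwise bounded. Their limit solves the equation, by Dini's lemma and dominated convergence.

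Moreover $D\ge0$. It starts nonnegative and jumps only upward, and its drift is $\beta(G_-)>0$ whenever $D_-\le0$.

Let $\rho_2$ be the minimum of $\rho_1$ and the time of the first atom of $\mu$ in $B$. On $[\sigma,\rho_2]$, put
$$Y_t=G_t-D_t+\int_\sigma^t\!\!\int_E\big(u(G_--D_-)-U^G\big)1_B\,d\mu.$$
The last term vanishes before $\rho_2$. Set
$$\sigma_{i+1}=\rho_2\wedge\inf\{t>\sigma:|Y_t-Y_\sigma|\ge\kappa\}>\sigma .$$
On $]\sigma,\sigma_{i+1}]$ we have $L_-+3\kappa\le Y_-=G_--D_-\le G_-$, so the extension in Step 3 is not used. Therefore
$$\begin{aligned}dY&=dG+\int_E(u(Y_-)-U^G)\,d\mu-\beta(Y_-)\,dt\\&=-f(Y_-,Z^G,u(Y_-))\,dt+Z^GdW+\int_Eu(Y_-)\,d\tilde\mu .\end{aligned}$$
So $Y$ solves the equation on this stage.

At a time of this stage with no atom in $B$, we have $Y\le G<H$ and $Y-L\ge3\kappa-2\kappa>0$. At an atom in $B$, $Y$ lands in the range of $\Pi^\varepsilon$. Hence $L\le Y\le H$ throughout, and (5.1) holds at $\sigma_{i+1}$.

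**Step 5: how a stage ends.** We claim that
$$\sigma_{i+1}=T_k\quad\text{or}\quad\delta_k+\operatorname{osc}L+\operatorname{osc}H+\operatorname{osc}Y\ge\kappa,\tag{5.2}$$
where the oscillations are over $[\sigma_i,\sigma_{i+1}]$. This is clear unless the stage ends at an atom in $B$.

If $b>\kappa$ at that atom, then one of $L,H,G$ jumps by more than $\kappa$. Since $|\Delta G|\le|\Delta H|+\delta_k$, (5.2) follows.

If $b\le\kappa$, then $v\le U^G\le\kappa$, so $v<-\kappa$. In this case
$$\Delta Y\le\max\big(v,\ \hat L+\varepsilon(\hat H-\hat L)-Y_-\big)\le\max(v,-2\kappa+13\varepsilon\kappa)\le-\kappa,$$
and (5.2) follows again.

**Step 6: the limit.** Let $\tau=\lim\sigma_i$. The coefficients of $Y$ are defined on the predictable set $\bigcup_i]s,\sigma_i]$. Extend them by zero. Lemma 3.1 gives bounds independent of $i$, so these coefficients define a regular process $Y$ on $[s,\tau]$.

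If the sequence $\sigma_i$ is eventually constant, then $L_\tau=Y_\tau=H_\tau$ by construction.

Otherwise $\sigma_i<\tau$ for all $i$. The indices $k$ used in successive stages tend to infinity. Thus $\delta_k\to0$, and eventually $T_k=T>\sigma_{i+1}$. The oscillations in (5.2) also tend to zero, because $L,H,Y$ have left limits at $\tau$. Hence $H_{\sigma_i}-L_{\sigma_i}\to0$. Regular processes are quasi-left-continuous, so again $L_\tau=Y_\tau=H_\tau$. ∎

## 6. Proof of Theorem 3

Let $(L,H)$ be minimal. Fix $s\in(0,T)$ and $k$, and take $Y,\tau$ from Lemma 5.1. Put $\Gamma=\{T_k>s\}$ and $\rho=s\wedge T_k$. On $\Gamma$ we have $|Y_s|\le k$.

Apply Lemma 4.1 with terminal value $Y_s$ on $\Gamma$ and $H_\rho$ on $\Gamma^c$. This gives a tube $(L,H')$ on $[0,\rho]$. Apply the mirror lemma to $(L,H')$, with terminal value $Y_s$ on $\Gamma$ and $L_\rho$ on $\Gamma^c$. This gives a tube $(L',H')$ on $[0,\rho]$. Define
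$$(L^*,H^*)=\begin{cases}(L',H')&\text{on }[0,\rho],\\ (Y,Y)&\text{on }]s,\tau],\text{ if }\Gamma\text{ occurs},\\ (L,H)&\text{otherwise.}\end{cases}$$

The pieces agree at their endpoints, so $L^*,H^*\in\mathcal Q$. Each piece satisfies (T±), and $L^*_T=H^*_T=\xi$. Thus $(L^*,H^*)$ belongs to $\mathcal T$ and is contained in $(L,H)$. By minimality the two coincide. In particular, $L_s=H_s$ on $\Gamma$.

Let $k\to\infty$, and let $s$ range over the rationals in $(0,T)$. We obtain $L=H$, and this process is a solution. ∎

## 7. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**Existence.** Let $N_t=\mathbb E[e^\Theta|\mathcal F_t]\ge e^{\Lambda_t}$, and put
$$X=e^{-C}(\ln N-\Lambda)\ge0.$$
Then $X_T=|\xi|$. Since $N\ge1$,
$$\chi(e^CU^X)=\frac{(U^N)^2}{N_-(N_-+U^N)}\le(U^N)^2\wedge|U^N|.$$
The right side is a.s. $\nu\,dt$-integrable, as it is for any local martingale. So $X$ is regular and $\int_0^TJ(e^CU^X)\,dt<\infty$ a.s.

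By convexity, $j(mu)\ge m\,j(u)$ for $m\ge1$. Itô's formula therefore gives
$$h^X=l+cX_-+\tfrac12e^C|Z^X|^2+e^{-C}j(e^CU^X)\ \ge\ l+cX_-+\tfrac12|Z^X|^2+j(U^X).$$
For $v\le U^X$, (Q) and (2.2) now give $f(X_-,Z^X,v)\le h^X+\nu(U^X-v)$. By symmetry, $(-X,X)$ is a tube. Theorem 3, with $\alpha=l+cX_-$, yields a solution with $|Y|\le X$.

**Proof of (1.3).** We have $|U|\le|U^X|+2X_-$, so $\int_0^TJ(e^CU)\,dt<\infty$ a.s. by (2.1). Fix $t_0$. For $t\ge t_0$, put
$$m_t=e^{C_t-C_{t_0}},\qquad\Lambda'_t=\int_{t_0}^tm\,l\,ds,\qquad S^\pm=\exp(mY^\pm+\Lambda').$$
Then $1\le S^\pm\le N$. On $\{Y_->0\}$, the drift of $S^0=\exp(mY+\Lambda')$ is
$$S^0_-\Big(m(l+cY_--f)+\tfrac12m^2|Z|^2+j(mU)\Big)\ge0.$$
Since $S^+=e^{\Lambda'}+(S^0-e^{\Lambda'})^+$, the Tanaka–Meyer formula shows that $S^+$ is a submartingale. By symmetry, so is $S^-$. Comparing times $t_0$ and $T$ gives (1.3).

**Proof of (1.4).** Take $t_0=0$, $S=S^\pm$ and $\varphi(x)=(\sqrt x-1)^2$. For $x,x'\ge1$ we have $0\le\varphi(x)\le x$, $\varphi'(x)\ge0$ and $\frac12x^2\varphi''(x)\ge\frac14$. Also
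$$\varphi(x')-\varphi(x)-\varphi'(x)(x'-x)=\frac{(\sqrt{x'}-\sqrt x)^2}{\sqrt x}\ge\chi\Big(\tfrac12\ln\frac{x'}x\Big)\ge\tfrac14\Big(\ln\frac{x'}x\Big)^2.$$
So $\varphi(S)-\frac14[\ln S]$ is a local martingale plus a nondecreasing process. Moreover
$$d[Y]\le2\,d[Y^+]+2\,d[Y^-]\le2\,d[\ln S^+]+2\,d[\ln S^-].$$
After localisation, for every stopping time $\sigma$,
$$\mathbb E\Big[\int_\sigma^T(|Z|^2+\|U\|^2)\,dt\,\Big|\,\mathcal F_\sigma\Big]=\mathbb E\big[[Y]_T-[Y]_\sigma\,\big|\,\mathcal F_\sigma\big]\le16\,\mathbb E[e^\Theta|\mathcal F_\sigma].$$
Garsia's lemma [DM, VI.99] states that a continuous increasing $Q$ with $Q_0=0$ and $\mathbb E[Q_T-Q_\sigma|\mathcal F_\sigma]\le\mathbb E[V|\mathcal F_\sigma]$ for all $\sigma$ satisfies $\|Q_T\|_{L^p}\le p\|V\|_{L^p}$. This gives (1.4). ∎

**Remarks.**

1. The definition of a solution in [EMN] also requires $\int_0^T\|e^{\pm U}-1\|^2dt<\infty$ a.s. This holds once $\mathbb Ee^{2\Theta}<\infty$. Indeed $N$ is then square integrable, $e^{|U|}\le N_-(N_-+U^N)$, and $\{|U|>1\}$ has finite $\nu\,dt$-measure.

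2. Continuity of $f$ was used only on $\mathcal D$. If $\xi,l,c$ are bounded, then $y$ and $u$ are uniformly bounded on $\mathcal D$. Thus Assumptions 3.1 and 3.2 of [FT1] (bounded data, (Q), and a local Lipschitz condition) give a solution with $Y$ bounded and $Z,U$ square integrable. By [FT1, Proposition 3.1], there is at most one such solution under these assumptions. Their $A_\Gamma$ assumption can therefore be dropped.

### Proof of Theorem 2

Let $X\ge0$ solve the Lipschitz BSDE with terminal value $|\xi|$ and generator
$$l+(K+K^2/2)|y|+K|z|+3K\|u\|.$$
Suppose $|X_-+v|\le\hat X$ and $a=U^X-v\in L^1$. Then $0\le a\le2X_-+2|U^X|$, so
$$K\|a\|\le K\sqrt{2X_-\nu(a)}+2K\|U^X\|\le\nu(a)+\tfrac12K^2X_-+2K\|U^X\|.$$
Hence
$$f(X_-,Z^X,v)\le h^X+\nu(U^X-v),\tag{7.1}$$
and the mirror inequality holds for $-X$. The jumps of $X$ need not be exponentially integrable, so we change variable.

Let $\varphi=\operatorname{arsinh}$ and $\Phi(y)=e^{\varphi(y)}=y+\sqrt{1+y^2}$. For $|y|\le X_-$ and $u\in L^2(\nu)$ with $|y+u|\le\hat X$, put
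$$\tilde y=\varphi(y),\qquad\tilde z=\varphi'(y)z,\qquad\tilde u=\varphi(y+u)-\varphi(y),$$
$$\tilde f(\tilde y,\tilde z,\tilde u)=\varphi'(y)f(y,z,u)-\tfrac12\varphi''(y)|z|^2-\nu(\tilde u-\varphi'(y)u).$$
This is the transformation of coefficients given by Itô's formula. We check the hypotheses of Theorem 3 for $\tilde f$ and $(-\tilde X,\tilde X)$, where $\tilde X=\varphi(X)$.

*Regularity and continuity.* The functions $e^{\pm\varphi}$ are $2$-Lipschitz, so $\chi(\tilde u)\le4u^2$. Thus $\tilde X$ is regular. On $\{|U^X|\le1\}$, the functions $u$ and $\tilde u$ are bounded and comparable, with constants depending only on $X_-$. On the complement, $|u|\le(2X_-+1)|U^X|$.

It follows that the change of variable maps onto $\mathcal D$, and that dominated convergence of $(\tilde y,\tilde u)$ implies convergence of $u$ with an $L^2$ majorant. Since $|\tilde u-\varphi'(y)u|\le u^2$, $\tilde f$ is continuous under dominated convergence.

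*Tube inequalities.* The same splitting shows that $U^X-v$ is integrable if and only if $U^{\tilde X}-\tilde v$ is. In that case, by (7.1),
$$\tilde f(\tilde X_-,Z^{\tilde X},\tilde v)-h^{\tilde X}-\nu(U^{\tilde X}-\tilde v)=\varphi'(X_-)\big(f(X_-,Z^X,v)-h^X-\nu(U^X-v)\big)\le0.$$
This is (T+), and (T−) follows by symmetry.

*Growth.* We have
$$\Phi(y)\big(\tfrac12|\tilde z|^2+j(\tilde u)-\tilde f\big)=-\Phi'(y)f+\tfrac12\Phi''(y)|z|^2+\nu\big(\Phi(y+u)-\Phi(y)-\Phi'(y)u\big).$$
Here $\Phi$ is convex and $0<\Phi'\le2$. On $[-X_--1,X_-+1]$ we have $\Phi''\ge m:=(1+(X_-+1)^2)^{-3/2}$. Splitting $u$ as before and completing squares, the right side is at least
$$-\big(2l+2KX_-+2K(2X_-+1)\|U^X\|+4K^2/m\big).$$
This is a.s. integrable in time, and $1/\Phi(y)\le2X_-+1$. So $\tilde f\le\overline q$ for a suitable $\alpha$. By symmetry, $\tilde f\ge\underline q$.

Theorem 3 gives a solution $\tilde Y$ with terminal value $\varphi(\xi)$ and $|\tilde Y|\le\tilde X$. Then $Y=\sinh\tilde Y$ solves (1.1), with $|Y|\le X$ and $\int_0^T(|Z|^2+\|U\|^2)\,dt<\infty$ a.s. Finally apply Itô's formula to $Y^2$, using
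$$2|Y_-f|\le2X_-l+(2K+4K^2)X_-^2+\tfrac12(|Z|^2+\|U\|^2).$$
Since $\sup_tX_t\in L^2$, localisation shows that $Z$ and $U$ are square integrable. ∎

### Sharpness of the moment condition

**Proposition 7.1.** *Let $f=l+c|y|+\frac12|z|^2+j(u)$.*

*(a) If $c=0$ and $\xi\ge0$, a solution exists if and only if $\mathbb Ee^\Theta<\infty$.*

*(b) Let $l=0$, let $c>0$ be constant, and let $d\ge1$. For every $p<1$ there is $\xi\ge0$ with $\mathbb Ee^{p\Theta}<\infty$ for which no solution exists.*

*Proof.* For any solution, $\exp\big(Y+\int_0^\cdot(l+c|Y|)\,ds\big)$ is a positive local martingale, hence a supermartingale. Together with Theorem 1, this proves (a).

For (b), the supermartingale property gives $\mathbb Ee^{Y_t}<\infty$ and
$$Y_t\ge\ln\mathbb E\Big[\exp\Big(\xi+c\int_t^T|Y_s|\,ds\Big)\Big|\mathcal F_t\Big].$$
Choose $\varepsilon\in(0,T)$ with $e^{-c\varepsilon}>p$. Let $\xi$ be a function of $W_\varepsilon$ with the exponential law of rate $e^{c(T-\varepsilon)}$. Then $\mathbb Ee^{p\Theta}<\infty$.

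By induction on $n$, the displayed inequality gives $Y_t\ge\xi\sum_{i\le n}(c(T-t))^i/i!$ for $t\ge\varepsilon$. So $Y_\varepsilon\ge e^{c(T-\varepsilon)}\xi$, and $\mathbb Ee^{Y_\varepsilon}=\infty$. This is a contradiction. ∎
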